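\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\title{Global well-posedness and long time behavior for a two-phase Stefan problem with radiation and arbitrary bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional two-phase Stefan problem with a radiating solid and a transparent liquid. Demattè and Velázquez obtained global solutions for regular initial temperatures lying below an explicit threshold. We remove the threshold and the regularity assumption: every bounded measurable initial temperature without supercooling or superheating generates a unique global classical solution. A maximum principle for the heat flux gives an explicit bound on the speed of the interface, which for large times does not depend on the data. We then show that the solid always expands at a linear rate, however hot the liquid is. Finally, under an explicit condition on the material constants alone, we prove that every solution whose initial temperature has limits at infinity converges to a traveling wave near the interface and to a self-similar profile in the bulk of the solid.
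\end{abstract}

\section{Introduction}
This paper concerns a model of melting and freezing introduced by Demattè and Velázquez in \cite{DV1}. A material is liquid for $x<s(t)$ and solid for $x>s(t)$, and the interface is at the melting temperature $T_M$. Both phases conduct heat. The solid also emits and absorbs radiation, with a constant absorption coefficient and without scattering. The liquid is transparent and no radiation arrives from outside.

In \cite[Section 1.3]{DV1} the radiative transfer equation is solved along characteristics and the variables are rescaled. In the coordinate $y=x-s(t)$ the resulting problem is
\begin{equation}\label{P}
\begin{cases}
\partial_tT-\dot s\,\partial_yT=\kappa\,\partial_y^2T& y<0,\\
\partial_tT-\dot s\,\partial_yT=\partial_y^2T-I[T]& y>0,\\
T(t,0)=T_M,\\
L\dot s(t)=\partial_yT(t,0^+)-K\partial_yT(t,0^-),\\
T(0,y)=T_0(y),\quad s(0)=0,
\end{cases}
\end{equation}
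where
\[
I[T]=T^4-\E(T^4),\qquad \E h(y)=\int_0^\infty E(y-\eta)h(\eta)\,d\eta,\qquad E(y)=\frac\alpha2E_1(\alpha|y|)=\frac\alpha2\int_1^\infty e^{-\alpha r|y|}\frac{dr}{r}.
\]
We refer to the positive numbers $\kappa,K,L,\alpha,T_M$ as the material constants.

\subsection{Summary of previous results}
Without radiation the one-dimensional theory is classical. Local solutions were constructed through integral equations in \cite{Friedman,Rubinstein}. Global solutions of the two-phase problem were obtained in \cite{CP} under a restriction on the size of the data, and such a restriction is now known to be unnecessary, see \cite{CHK,Meirmanov}. The classical problem also has a comparison principle (see \cite{PV} for a recent version in unbounded domains), which is the usual tool for its long time behavior, as in \cite{BHMS,HRR}. In \eqref{P} the emitted power increases with the temperature of the solid and drops to zero on melting. It is therefore not monotone in the enthalpy, and the usual comparison between two solutions is not available.

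The closest work is \cite{DV1}. It treats Lipschitz data which are of class $C^{2,\delta}$ on each half-line, with $T_0>T_M$ on $\R_-$ and $0<T_0<T_M$ on $\R_+$. For such data \eqref{P} is shown to be locally well-posed, and by \cite[Theorem 3.1]{DV1} the solution is global if
\begin{equation}\label{DV}
\sup_{\R_-}T_0<T_M+\frac{\kappa L^2}{KT_M}\qquad\text{and}\qquad\inf_{\R_+}T_0>0.
\end{equation}
The proof uses stationary barriers for the temperature, and it is shown there that these barriers cannot give a larger threshold.

In \cite{DV2} the same authors construct traveling waves with $s(t)=-ct$ for $c$ in an interval $(0,c_{\max}]$, and prove that for small $T_M$ the wave with a given speed is unique. They also give a formal description of the long time behavior for data with limits at $\pm\infty$. We know of no global existence result for \eqref{P} beyond \eqref{DV}, and of no rigorous result on the long time behavior of the initial value problem.

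\subsection{Main results and plan of the paper}
We call $T_0\in L^\infty(\R)$ \emph{admissible} if $T_0\ge T_M$ a.e.\ on $\R_-$ and $0\le T_0\le T_M$ a.e.\ on $\R_+$. A \emph{solution} on $[0,t^*)$ is a pair $(T,s)$ with the following properties:
\begin{itemize}
\item $s\in C([0,t^*))\cap C^1((0,t^*))$ and $s(0)=0$;
\item $T$ is bounded on $(0,t_1]\times\R$ for each $t_1<t^*$, and is of class $C^{1,2}$ on each of the sets $(0,t^*)\times\overline{\R_\pm}$;
\item the first four lines of \eqref{P} hold pointwise for $t>0$, and $T(t,\cdot)\to T_0$ in $L^1_{\rm loc}(\R)$ as $t\to0$.
\end{itemize}
The solutions of \cite{DV1} are of this kind. We set
\begin{equation}\label{constants}
M=K\|T_0\|_\infty,\qquad A=\sqrt2\max\Big\{T_M,\frac M{\sqrt\kappa}\Big\},\qquad\lambda(t)=\frac A{\sqrt t}+7T_M^{5/2},\qquad\varrho(x)=\frac1{\cosh(\alpha x/2)}.
\end{equation}

\begin{theorem}[Global well-posedness]\label{thm.global}
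For all values of the material constants and every admissible $T_0$, problem \eqref{P} has a unique solution on $[0,\infty)$. It satisfies
\begin{equation}\label{signs}
T_M\le T\le\|T_0\|_\infty\ \text{ for }y<0,\qquad0\le T\le T_M\ \text{ for }y>0,
\end{equation}
and for all $t>0$
\begin{equation}\label{speed}
0\le-K\partial_yT(t,0^-)\le\lambda(t),\qquad0\le-\partial_yT(t,0^+)\le\lambda(t),\qquad|\dot s(t)|\le\frac{\lambda(t)}L.
\end{equation}
If $(\bar T,\bar s)$ is the solution with another admissible datum $\bar T_0$, then
\begin{equation}\label{stab}
\int_\R\big|T(t,x-s(t))-\bar T(t,x-\bar s(t))\big|\varrho\,dx+\bigg|\int_{\bar s(t)}^{s(t)}\varrho\,dx\bigg|\le Ce^{Ct}\int_\R|T_0-\bar T_0|\varrho\,dx,
\end{equation}
where $C$ depends only on the material constants.
\end{theorem}

In particular neither condition in \eqref{DV} is needed. The second result is also free of restrictions.

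\begin{theorem}[Expansion of the solid]\label{thm.linear}
For every admissible $T_0$ there are $c_0,C_0>0$ such that
\begin{equation}\label{ballistic}
s(t)-s(\tau)\le C_0-c_0(t-\tau)\qquad\text{for all }t\ge\tau\ge0.
\end{equation}
One can take $c_0=\frac{b_0}{2(L+M/\kappa)}$, where $b_0>0$ depends only on the material constants.
\end{theorem}

Together with \eqref{speed}, this shows that $-s(t)$ is of exact order $t$ as $t\to\infty$. A \emph{traveling wave} is a solution of the form $(\mathcal T(y),-ct)$ with $\mathcal T$ admissible.

\begin{theorem}[Long time asymptotics]\label{thm.conv}
Assume that
\begin{equation}\label{cond}
L\ge28\,T_M\sqrt\gamma\,(1+2\gamma)^{3/2},\qquad\text{where }\gamma=\frac{T_M^3}{\alpha^2}.
\end{equation}
\begin{enumerate}
\item[(i)] For every $T_{-\infty}\ge T_M$ there is exactly one traveling wave $(\mathcal T,-c_*t)$ with $\mathcal T(-\infty)=T_{-\infty}$. It has $c_*>0$, and $\mathcal T(+\infty)$ exists. For every admissible $T_0$ with $T_0(-\infty)=T_{-\infty}$ and every $R>0$,
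\[
\dot s(t)\to-c_*\qquad\text{and}\qquad\sup_{y\le R}|T(t,y)-\mathcal T(y)|\to0\qquad\text{as }t\to\infty.
\]
\item[(ii)] If $T_0(+\infty)$ exists as well, then $T(t,\xi\sqrt t-s(t))\to F(\xi)$ in $L^2_{\rm loc}(\R)$ as $t\to\infty$. Here $V(t,x)=F(x/\sqrt t)$ is the unique distributional solution with values in $[0,T_M]$ of
\begin{equation}\label{outer}
\partial_tV=\partial_x^2\Big(V+\frac{V^4}{3\alpha^2}\Big),\qquad V(0,x)=\begin{cases}\mathcal T(+\infty)&x<0,\\T_0(+\infty)&x>0.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{cond} does not involve the initial temperature, $K$ or $\kappa$. With the other constants fixed, it holds if $T_M$ is small, or if $\alpha$ is large, or if $L$ is large. We do not know whether Theorem \ref{thm.conv} is true without it.

Section \ref{sec.local} recalls the local theory of \cite{DV1} in the form we need and proves a weighted maximum principle. Theorem \ref{thm.global} is proved in Section \ref{sec.global}. The key step is to bound the heat flux by a concave function of the temperature, as in Bernstein's method for gradient estimates (cf.\ \cite{LSU}). We do this in both phases at once, and the Stefan condition then has the right sign to exclude a first contact at the interface. Uniqueness follows by adapting the standard $L^1$ argument for the enthalpy, based on Kato's inequality \cite{Kato}. Theorems \ref{thm.linear} and \ref{thm.conv} are proved in Section \ref{sec.long}. There we replace the missing comparison principle by showing that the asymptotic oscillation of $\dot s$ is at most a fraction of itself.

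\subsection{Some properties of the kernel}
The kernel $E$ is even, has integral $1$ and belongs to $L^2(\R)$. Let
\[
G(y)=\frac12\int_1^\infty e^{-\alpha r|y|}\frac{dr}{r^2},\qquad J(y)=\frac1{2\alpha}\int_1^\infty e^{-\alpha r|y|}\frac{dr}{r^3}.
\]
Then $G(y)=\int_{|y|}^\infty E$, so that $\E1=1-G$ on $\R_+$, and
\begin{equation}\label{GJ}
J'=-\operatorname{sgn}(y)\,G,\qquad J''=E-\delta_0,\qquad0<J(y)\le\frac{e^{-\alpha|y|}}{4\alpha}.
\end{equation}
For complex $\zeta$ with $|\operatorname{Re}\zeta|\le\alpha/2$ we have
\[
\hat J(\zeta):=\int_\R J(y)e^{\zeta y}dy=\int_1^\infty\frac{dr}{r^2(\alpha^2r^2-\zeta^2)},
\]
and $\operatorname{Re}(\alpha^2r^2-\zeta^2)\ge\frac34\alpha^2r^2$ for $r\ge1$. Hence, for such $\zeta$ and for real $|\mu|\le\alpha/2$,
\begin{equation}\label{symbol}
\operatorname{Re}\hat J(\zeta)>0,\qquad|\hat J(\zeta)|\le\frac1{2\alpha^2},\qquad\hat J(0)=\frac1{3\alpha^2},\qquad\int_\R E(y)e^{\mu y}dy=1+\mu^2\hat J(\mu)\le1+\frac{\mu^2}{2\alpha^2}.
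\end{equation}
Since $\varrho(x+z)\le e^{\alpha|z|/2}\varrho(x)$, we also have
\begin{equation}\label{weight}
|\varrho'|+|\varrho''|+E*\varrho\le C\varrho.
\end{equation}
Finally, if $T$ is bounded and Lipschitz on $\R_+$ with $T(0)=T_M$, an integration by parts gives
\begin{equation}\label{dI}
\partial_yI[T]=4T^3\partial_yT-\E(4T^3\partial_yT)-T_M^4E.
\end{equation}

\subsection{Some notation}
We write $v_+=\max\{v,0\}$. The spaces $C^{\delta/2,\delta}$ and $C^{1+\delta/2,2+\delta}$ are the parabolic Hölder spaces of \cite{LSU}, with the time exponent first. For a solution of \eqref{P} we put
\[
u=\begin{cases}K(T-T_M)&y\le0,\\T-T_M&y\ge0,\end{cases}\qquad p=-\partial_yu,\qquad a(t)=p(t,0^-),\qquad b(t)=p(t,0^+),\qquad c(t)=-\dot s(t).
\]
Thus $p$ is the conductive heat flux, and the Stefan condition becomes
\begin{equation}\label{stefan}
L\dot s=a-b.
\end{equation}
We abbreviate $N=7T_M^{5/2}/L$.

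\section{Local well-posedness}\label{sec.local}
\subsection{Fixed-point method and regularity}
This subsection is a variant of \cite[Theorems 2.1 and 2.2]{DV1}. Let $X$ be the space of bounded continuous functions $v$ on $\R$ with $v(0)=0$ whose derivative is bounded and uniformly continuous on each of $\R_\pm$. Its norm is $\|v\|_\infty+\|v'\|_\infty$. Let $S(t)$ be the Dirichlet heat semigroup with diffusivity $\kappa$ on $\R_-$ and $1$ on $\R_+$. For $v=T-T_M$ the integral form of \eqref{P} is
\begin{equation}\label{mild}
v(t)=S(t)v_0+\int_0^tS(t-\tau)\big(\dot s\,\partial_yv-\one_{\R_+}I[T_M+v]\big)(\tau)\,d\tau,\qquad L\dot s=\partial_yv(\cdot,0^+)-K\partial_yv(\cdot,0^-).
\end{equation}

\begin{prop}\label{prop.local}
For $v_0\in X$ equation \eqref{mild} has a maximal solution $v\in C([0,t^*);X)$. If $t^*<\infty$, then $\|v(t)\|_X\to\infty$ as $t\to t^*$.
\end{prop}
\begin{proof}
By odd reflection, $S(t)$ is a strongly continuous contraction semigroup on $X$, and $\|S(t)h\|_X\le Ct^{-1/2}\|h\|_\infty$ for $t\le1$. The expression in brackets in \eqref{mild} defines a map $X\to L^\infty(\R)$ which is Lipschitz on bounded sets. On the ball of radius $\|v_0\|_X+1$ in $C([0,t_0];X)$, the integral term therefore has norm and Lipschitz constant $O(\sqrt{t_0})$. Banach's theorem applies with $t_0$ depending only on an upper bound for $\|v_0\|_X$, and iteration gives the claim.
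\end{proof}

\begin{lemma}\label{lem.reg}
The pair $(T,s)$ given by Proposition \ref{prop.local} is a solution of \eqref{P}. If any solution satisfies $|T|+|\dot s|\le\Lambda$ for $t\in(t_1,t_2)$, then for $\eps>0$ the norms of
\[
T\in C^{5/4,5/2}\big([t_1+\eps,t_2)\times\overline{\R_\pm}\big)\qquad\text{and}\qquad\dot s\in C^{1/4}([t_1+\eps,t_2))
\]
are bounded in terms of $\Lambda$, $\eps$ and the material constants. Moreover, $\partial_yT$ is of class $C^{1,2}$ for $t>0$, $y\ne0$.
\end{lemma}
\begin{proof}
The fixed point solves heat equations with bounded right-hand sides and constant boundary values. Hence for $t>0$ it lies locally in $W^{1,2}_8$ up to $y=0$, as does every solution. In both cases we view \eqref{P} as linear equations with bounded drift $\dot s$ and bounded source.

We apply the local $W^{1,2}_8$ estimates \cite[Ch.~IV, \S\S9--10]{LSU} and the embedding \cite[Lemma II.3.3]{LSU} on cylinders of a fixed size. They bound $T$ and $\partial_yT$ in $C^{1/4,1/2}$ for $t\ge t_1+\eps/2$. The Stefan condition then bounds $\dot s$ in $C^{1/4}$. Next,
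\[
|\E h(y)-\E h(y')|\le\big([h]_{1/2}+\|E\|_{L^2}\|h\|_\infty\big)|y-y'|^{1/2},
\]
so $\E$ is bounded on $C^{1/4,1/2}$. Thus $I[T]$ is bounded in this space, and the local Schauder theory \cite[Ch.~IV, \S\S5, 10]{LSU} gives the stated regularity and bounds. By \eqref{dI}, $\partial_yI[T]$ is locally Hölder continuous for $y>0$. Interior regularity for the differentiated equations gives the last assertion.
\end{proof}

In particular, for every solution $\partial_tT$, $\partial_yT$ and $\partial_y^2T$ are bounded when $t$ ranges over a compact subset of $(0,t^*)$.

\subsection{Maximum principle}
\begin{lemma}\label{lem.max}
Let $d>0$, $\Lambda\ge0$, $0<\mu\le\alpha/2$ and $s\in C^1([\tau,t])$. Let $v\in C^{1,2}([\tau,t]\times\overline{\R_+})$ be bounded together with its derivatives. Assume that $v(\cdot,0)\le0$ and
\[
\partial_tv-\dot s\,\partial_yv-d\,\partial_y^2v\le\Lambda|v|+\E(mv)-mv
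\]
for a measurable function $m$ with $0\le m\le m_0$. Then, with $D=d+m_0/(2\alpha^2)$,
\begin{equation}\label{max}
\int_0^\infty v_+(t,y)e^{-\mu y}dy\le e^{\mu(s(t)-s(\tau))+(\Lambda+D\mu^2)(t-\tau)}\int_0^\infty v_+(\tau,y)e^{-\mu y}dy.
\end{equation}
\end{lemma}
\begin{proof}
Take smooth convex functions $j$, vanishing on $(-\infty,0]$, with $j'\uparrow\one_{(0,\infty)}$. We multiply by $j'(v)e^{-\mu y}$, use $j'(v)\partial_y^2v\le\partial_y^2j(v)$ and integrate by parts. There are no boundary terms, because $j(v)=j'(v)=0$ at $y=0$. In the limit, $Y=\int_0^\infty v_+e^{-\mu y}dy$ satisfies
\[
\dot Y\le(\mu\dot s+d\mu^2+\Lambda)Y+\int_0^\infty\big(\E(mv_+)-mv_+\big)e^{-\mu y}dy.
\]
By Fubini's theorem and \eqref{symbol} the last integral is at most $\frac{m_0\mu^2}{2\alpha^2}Y$. Gronwall's lemma gives \eqref{max}.
\end{proof}

After the reflection $(y,s)\mapsto(-y,-s)$, the lemma with $m=0$ and $d=\kappa$ applies in the liquid.

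\begin{prop}\label{prop.signs}
Every solution with admissible initial temperature satisfies \eqref{signs}. In particular $a,b\ge0$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem.max} to four functions. In each case the right-hand side of \eqref{max} tends to $0$ as $\tau\to0$. In the liquid we take $v=T_M-T$ and $v=T-\|T_0\|_\infty$. In the solid we first take $v=-T$ with $m=0$, using $I[T]\le T^4\le\Lambda|v|$. This gives $T\ge0$. We then take $v=T-T_M$ and $m=(T+T_M)(T^2+T_M^2)\ge0$. Since $I[T_M]=T_M^4G\ge0$, we have $-I[T]\le I[T_M]-I[T]=\E(mv)-mv$, as required.
\end{proof}

\section{Global well-posedness}\label{sec.global}
Theorem \ref{thm.global} rests on two lemmas, whose proofs we postpone to the end of the section.

\begin{lemma}[Bound on the heat flux]\label{lem.flux}
Let $T_0$ be admissible with $T_0-T_M\in X$. Then the solution of Proposition \ref{prop.local} satisfies $p\le\lambda(t)$ on $(0,t^*)\times\overline{\R_\pm}$.
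\end{lemma}

\begin{lemma}[Stability]\label{lem.stab}
Any two solutions with admissible data satisfy \eqref{stab} on their common interval of existence.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.global}]
Uniqueness and \eqref{stab} follow from Lemma \ref{lem.stab}, and \eqref{signs} is Proposition \ref{prop.signs}. It remains to construct a global solution satisfying \eqref{speed}.

Let first $T_0-T_M\in X$. Lemma \ref{lem.flux}, Proposition \ref{prop.signs} and \eqref{stefan} give \eqref{speed} on $(0,t^*)$. If $t^*$ were finite, Lemma \ref{lem.reg} would bound $\|T(t)-T_M\|_X$ as $t\to t^*$, contrary to Proposition \ref{prop.local}.

For general $T_0$ we choose admissible $T_0^n$ with $T_0^n-T_M\in C_c^\infty(\R\setminus\{0\})$, $\|T_0^n\|_\infty\le\|T_0\|_\infty$ and $T_0^n\to T_0$ in $L^1_{\rm loc}$. The corresponding global solutions $(T^n,s^n)$ satisfy \eqref{signs} and \eqref{speed} with the constants of $T_0$. By Lemma \ref{lem.reg} and the Arzelà--Ascoli theorem, along a subsequence $T^n\to T$ in $C^{1,2}_{\rm loc}((0,\infty)\times\overline{\R_\pm})$ and $s^n\to s$ in $C^1_{\rm loc}((0,\infty))$. The non-local term converges by dominated convergence. Hence $(T,s)$ solves the equations for $t>0$ and satisfies \eqref{speed} and $L|s(t)|\le\int_0^t\lambda$.

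We now apply \eqref{stab} to $T^n$ and $T^k$ and let $k\to\infty$. This gives
\[
\limsup_{t\to0}\int_\R|T(t,x-s(t))-T_0(x)|\varrho\,dx\le(C+1)\int_\R|T_0^n-T_0|\varrho\,dx
\]
for every $n$. Since $s(t)\to0$, the initial datum is attained in $L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.flux}]
By Proposition \ref{prop.signs}, $0\le u\le M$ in the liquid and $-T_M\le u\le0$ in the solid. Let $\psi_0(r)=1-\frac{r+r^2}4$. We put $\psi(u)=\psi_0(u/M)$ in the liquid and $\psi(u)=\psi_0(-u/T_M)$ in the solid. Then $\frac12\le\psi\le1=\psi(0)$, and
\begin{align*}
&\psi'(0)=-\frac1{4M},\qquad\psi''=-\frac1{2M^2}&&\text{in the liquid},\\
&\frac1{4T_M}\le\psi'\le\frac3{4T_M},\qquad\psi''=-\frac1{2T_M^2}&&\text{in the solid}.
\end{align*}
We also note that $0\le-\dot\lambda\le\lambda/(2t)$ and $\lambda^2\ge A^2/t+49T_M^5$.

Fix $t_1<t^*$, $\eps>0$ and $\Lambda>\sup_{[0,t_1]}|\dot s|+2(1+\kappa)+4T_M^3(1+\alpha^{-2})$. On each of the sets $(0,t_1]\times\overline{\R_\pm}$ consider the continuous function
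\[
Z=p-\lambda(t)\psi(u)-\eps e^{\Lambda t}(1+y^2).
\]
It suffices to prove $Z<0$ and to let $\eps\to0$. Since $p$ is bounded for $t\le t_1$, $Z$ is negative for small $t$ and for large $|y|$. If the claim fails, there is therefore a first time $t_0>0$ at which $Z$ vanishes at some point $y_0$, possibly $0^-$ or $0^+$. Up to this time $Z\le0$ in both phases.

\emph{Case $y_0=0^-$.} Then $a=\lambda+\eps e^{\Lambda t_0}\ge b$, so $\dot s(t_0)\ge0$ by \eqref{stefan}. Since $\partial_tu=0$ at the interface, the equation in the liquid gives $\kappa\partial_yp=-\dot sa$ there. Hence
\[
\partial_yZ(t_0,0^-)=\partial_yp+\lambda\psi'(0)p=-\frac{\dot sa}\kappa-\frac{\lambda a}{4M}<0.
\]
Thus $Z>0$ immediately to the left of the interface, which is impossible.

\emph{Case $y_0=0^+$.} Now $b=\lambda+\eps e^{\Lambda t_0}\ge a$, so $\dot s(t_0)\le0$. The equation in the solid gives $\partial_yp=-\dot sb-I[T]\ge-T_M^4$ at the interface. Hence
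\[
\partial_yZ(t_0,0^+)\ge-T_M^4+\frac{\lambda^2}{4T_M}>0,
\]
which is again impossible.

\emph{Case $y_0\ne0$.} Let $\mathcal P=\partial_t-\dot s\partial_y-d\,\partial_y^2$, with $d=\kappa$ if $y_0<0$ and $d=1$ if $y_0>0$. At $(t_0,y_0)$ we have $\mathcal PZ\ge0$ and $p\ge\lambda\psi>0$. If $y_0<0$, then at this point, using $\psi\le2\psi^2$,
\[
\mathcal P(p-\lambda\psi)=-\dot\lambda\psi+\kappa\lambda\psi''p^2\le\lambda\psi^2\Big(\frac1{t_0}-\frac{\kappa\lambda^2}{2M^2}\Big)\le0.
\]
If $y_0>0$, then \eqref{dI} gives
\[
\mathcal P(p-\lambda\psi)=-4T^3p+\E(4T^3p)-T_M^4E-\dot\lambda\psi+\lambda\psi'I[T]+\lambda\psi''p^2.
\]
The first and third terms are non-positive, and $\psi'I[T]\le\frac34T_M^3$. We have $p(t_0,\eta)\le\lambda+\eps e^{\Lambda t_0}(1+\eta^2)$ for all $\eta>0$, and $\int_\R z^2E(z)dz=\frac2{3\alpha^2}$. Therefore
\[
\E(4T^3p)\le4T_M^3\lambda+r_\eps,\qquad r_\eps=4T_M^3(1+\alpha^{-2})\,\eps e^{\Lambda t_0}(1+y_0^2).
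\]
Using also $1\le4\psi^2$, we obtain
\[
\mathcal P(p-\lambda\psi)\le\lambda\psi^2\Big(\frac1{t_0}+19T_M^3-\frac{\lambda^2}{2T_M^2}\Big)+r_\eps\le r_\eps.
\]
In both phases it follows that
\[
\mathcal PZ(t_0,y_0)\le r_\eps+\eps e^{\Lambda t_0}\big(-\Lambda(1+y_0^2)+2y_0\dot s+2d\big)<0
\]
by the choice of $\Lambda$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.stab}]
In this proof all functions are written in the variable $x=y+s(t)$, and bars refer to the second solution. Let $\chi=\one_{\{x>s(t)\}}$, $\Theta=\chi T$ and $Q=\Theta^4-\chi\,E*\Theta^4$. Let $\beta(u)=u/\kappa$ for $u\ge0$ and $\beta(u)=u$ for $u\le0$. By \eqref{signs} and \eqref{stefan}, for each $t>0$
\begin{equation}\label{enthalpy}
\partial_x^2u=\partial_t\beta(u)+Q+L\dot s\,\delta_{s(t)}
\end{equation}
as measures on $\R$. The function
\[
Y(t)=\int_\R\big(|\beta(u)-\beta(\bar u)|+L|\chi-\bar\chi|\big)\varrho\,dx=\int_\R|\beta(u)-\beta(\bar u)|\varrho\,dx+L\bigg|\int_{\bar s(t)}^{s(t)}\varrho\,dx\bigg|
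\]
is continuous at $t=0$ and locally Lipschitz for $t>0$. It is comparable to the left-hand side of \eqref{stab}, because $\beta(u)$ is a bi-Lipschitz function of $T$. So it suffices to prove $\dot Y\le CY$ almost everywhere.

Put $w=u-\bar u$. By symmetry we only consider times with $s(t)\ge\bar s(t)$. The derivative of a Lipschitz function vanishes a.e.\ on its zero set. Hence, for almost every such time,
\[
\dot Y=\int_\R\sigma\,\partial_t\big(\beta(u)-\beta(\bar u)\big)\varrho\,dx+L\big(\dot s\varrho(s)-\dot{\bar s}\varrho(\bar s)\big),
\]
where $\sigma=1$ on $\{w\ge0\}$ and $\sigma=-1$ on $\{w<0\}$. Take smooth convex approximations $j$ of the absolute value with $|j'|\le1$ and $j(r)=r$ for $r\ge0$, so that $j'(w)\to\sigma$. By \eqref{signs}, $w(t,s)=-\bar u(t,s)\ge0$ and $w(t,\bar s)=u(t,\bar s)\ge0$. Thus $j'(w)=1$ at both interfaces. We test $\partial_x^2j(w)\ge j'(w)\partial_x^2w$ with $\varrho$, insert \eqref{enthalpy} and pass to the limit. The result is
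\[
\dot Y\le\int_\R|w||\varrho''|\,dx+\int_\R|Q-\bar Q|\varrho\,dx.
\]
Now $|w|\le(1+\kappa)|\beta(u)-\beta(\bar u)|$, and
\begin{gather*}
|Q-\bar Q|\le|\Theta^4-\bar\Theta^4|+E*|\Theta^4-\bar\Theta^4|+T_M^4|\chi-\bar\chi|,\\
|\Theta^4-\bar\Theta^4|\le4T_M^3|\beta(u)-\beta(\bar u)|+T_M^4|\chi-\bar\chi|.
\end{gather*}
With \eqref{weight} we conclude that $\dot Y\le CY$, where $C$ depends only on the material constants.
\end{proof}

\section{Long time behavior}\label{sec.long}
\subsection{Expansion of the solid}
The radiation that escapes from the solid keeps the flux $b$ away from zero. An energy identity in the liquid turns this into motion of the interface.

\begin{proof}[Proof of Theorem \ref{thm.linear}]
By \eqref{speed}, $|\dot s|\le2N$ for $t\ge t_A:=A^2/T_M^5$. In the solid, $v=T_M-T\ge0$ satisfies
\[
\partial_tv-\dot s\,\partial_yv-\partial_y^2v=I[T]\ge T^4-T_M^4(1-G)\ge T_M^4G-4T_M^3v.
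\]
Let $b_0=T_M^4G(1)/(3+2N+T_M^3)$ and $\tau\ge t_A$. On $[\tau,\tau+1]\times[0,1]$ the function $\underline v=b_0(t-\tau)y(1-y)$ vanishes on the parabolic boundary and satisfies
\[
\partial_t\underline v-\dot s\,\partial_y\underline v-\partial_y^2\underline v+4T_M^3\underline v\le b_0\big(\tfrac14+2N+2+T_M^3\big)\le T_M^4G.
\]
Hence $v\ge\underline v$ there. Differentiating at $(\tau+1,0)$ gives $b(t)\ge b_0$ for all $t\ge t_A+1$.

For $\mu>0$ let $W(t)=\frac\mu\kappa\int_{-\infty}^0u(t,y)e^{\mu y}dy$, so that $0\le W\le M/\kappa$. Integration by parts gives
\[
\dot W=-\mu\dot sW-\mu a+\kappa\mu^2W.
\]
We substitute $a=L\dot s+b$ and divide by $\mu(L+W)$. For $t\ge t_A+1$ this yields
\[
\frac d{dt}\Big(s+\frac1\mu\ln(L+W)\Big)=\frac{\kappa\mu W-b}{L+W}\le\kappa\mu-\frac{b_0}{L+M/\kappa}=\kappa\mu-2c_0.
\]
Choose $\mu=c_0/\kappa$. Since $\ln(L+W)$ is bounded and $s$ is continuous on $[0,t_A+1]$, \eqref{ballistic} follows.
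\end{proof}

\subsection{Convergence to the traveling wave}
By an \emph{entire solution} we mean a pair $(T,s)$, defined for all $t\in\R$, which solves the first four lines of \eqref{P} and has the following properties. The functions $T,\partial_tT,\partial_yT,\partial_y^2T$ are bounded, each $T(t,\cdot)$ is admissible, $|\dot s|\le N$, and the inequality in \eqref{ballistic} holds for all real $\tau\le t$ with some $c_0,C_0>0$.

Fix an admissible $T_0$ with $T_0(-\infty)=T_{-\infty}$ and let $(T,s)$ be its solution. Put $U=K(T_{-\infty}-T_M)$. Let $\Omega$ be the set of all limits of $\big(T(t_n+\cdot,\cdot),\,s(t_n+\cdot)-s(t_n)\big)$ in $C^{1,2}_{\rm loc}(\R\times\overline{\R_\pm})\times C^1_{\rm loc}(\R)$ along sequences $t_n\to\infty$. By Lemma \ref{lem.reg} and Theorems \ref{thm.global} and \ref{thm.linear}, every such sequence has a convergent subsequence, and $\Omega$ consists of entire solutions with the same $c_0,C_0$.

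We write $a^+=\limsup_{t\to\infty}a(t)$ and $a^-=\liminf_{t\to\infty}a(t)$, and define $b^\pm$ and $c^\pm$ likewise. Every element of $\Omega$ satisfies $a^-\le a\le a^+$ at all times, and each of the two values is attained at $t=0$ by some element. The same holds for $b$ and $c$. The next two lemmas bound the oscillations of $b$ and $c$ by each other.

\begin{lemma}[The liquid]\label{lem.liquid}
Let $\mu=c_0/(2\kappa)$. Uniformly in $y\le0$,
\begin{equation}\label{tail}
|U-u(t,y)|\le Ue^{\mu(C_0+y)}+o(1)\qquad\text{as }t\to\infty.
\end{equation}
Moreover, $L(c^+-c^-)\le2(b^+-b^-)$. If $b^+=b^-$, every element of $\Omega$ has $u=U(1-e^{c^+y/\kappa})$ for $y\le0$.
\end{lemma}

\begin{lemma}[The solid]\label{lem.solid}
Assume \eqref{cond} and let $-N\le c_1\le c_2\le N$. There is an interval of length at most $\frac L{28}(c_2-c_1)$ which contains all values of $b$ for all entire solutions with $c_1\le c(t)\le c_2$. If $c_1=c_2$, all these solutions coincide for $y\ge0$ with a single function $f(y)$. This function has a limit at $+\infty$, and
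\begin{equation}\label{balance}
-f'(0)=\int_0^\infty Gf^4\,dy+c_1\big(f(+\infty)-T_M\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.conv}(i)]
The two lemmas, with $c_1=c^-$ and $c_2=c^+$, give
\[
L(c^+-c^-)\le2(b^+-b^-)\le\frac L{14}(c^+-c^-).
\]
Hence $c^+=c^-=:c_*$ and $b^+=b^-$, and $c_*\ge c_0$ by \eqref{ballistic}. The last assertions of the lemmas show that $\Omega$ consists of a single traveling wave $(\mathcal T,-c_*t)$, with $\mathcal T(-\infty)=T_{-\infty}$. This proves existence of the wave and locally uniform convergence. By \eqref{tail} the convergence is uniform for $y\le R$.

Now take two traveling waves with limit $T_{-\infty}$ at $-\infty$ and speeds $c_1\le c_2$. By Theorems \ref{thm.global} and \ref{thm.linear} we have $0<c_i\le N$, so both are entire solutions. In the liquid they are given by $u=U(1-e^{c_iy/\kappa})$, and \eqref{stefan} yields $b_i=(L+U/\kappa)c_i$. By Lemma \ref{lem.solid}, $L(c_2-c_1)\le b_2-b_1\le\frac L{28}(c_2-c_1)$. Thus $c_1=c_2$, and by the same lemma the profiles coincide.
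\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.liquid}]
Let $w=U-u$. Given $\eps>0$, there is $C_\eps$ with $|w(0,x)|\le\eps+C_\eps e^{\mu x}$ for $x<0$. Fix $t_1>0$ and consider, in the variable $x=y+s(t)$, the function
\[
\Gamma=\eps+C_\eps e^{\mu x+\kappa\mu^2t}+Ue^{\mu(C_0+x-s(t_1))-\kappa\mu^2(t_1-t)}.
\]
It solves $\partial_t\Gamma=\kappa\partial_x^2\Gamma$. By \eqref{ballistic}, $\Gamma\ge U=w$ at $x=s(t)$ for $t\le t_1$. Lemma \ref{lem.max} gives $|w|\le\Gamma$ in the liquid. At $t=t_1$ this implies
\[
|w(t_1,y)|\le\eps+C_\eps e^{\mu(C_0-c_0t_1/2)}+Ue^{\mu(C_0+y)},
\]
which proves \eqref{tail}.

From now on we work with elements of $\Omega$, for which $|w|\le Ue^{\mu(C_0+y)}$. If $U=0$, then $u=0$ in the liquid and $a^\pm=0$, and the lemma follows from \eqref{stefan}. Let $U>0$. The strong maximum principle and Hopf's lemma give $a(t)>0$. Since $\partial_y^2w$ is bounded, interpolation gives $|w|+|\partial_yw|\le Ce^{\nu y}$ with $\nu=\mu/2$.

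For a constant $k$ let $z=\partial_yw-kw$; this amounts to comparing the Hopf--Cole variable $\partial_yw/w$ with $k$. We claim that if $z\le0$ on the interface for all times, then $z\le0$ in the liquid. Indeed, in the variable $x$ the function $z$ is a bounded solution of the heat equation, continuous up to the interface. The maximum principle gives, for $\tau<t$,
\[
z\le Ce^{\nu(x-s(\tau))+\kappa\nu^2(t-\tau)}\le Ce^{\nu C_0-\nu(c_0-\kappa\nu)(t-\tau)},
\]
and we let $\tau\to-\infty$. The same applies to $-z$. At the interface $w=U$, $\partial_yw=a$ and, by the equation, $\kappa\partial_y^2w=ca$. Hence
\begin{equation}\label{zbdry}
z(t,0)=a-kU,\qquad\partial_yz(t,0^-)=a\Big(\frac c\kappa-k\Big).
\end{equation}

Choose an element of $\Omega$ with $a(0)=a^+$, and $k=a^+/U$. Then $z\le0=z(0,0)$, so $\partial_yz(0,0^-)\ge0$ and $c(0)\ge\kappa a^+/U$. Therefore
\[
b^+\ge b(0)=a^++Lc(0)\ge\Big(1+\frac{\kappa L}U\Big)a^+.
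\]
An element with $a(0)=a^-$ and $k=a^-/U$ gives in the same way $b^-\le(1+\kappa L/U)a^-$. Thus $a^+-a^-\le b^+-b^-$, and $Lc=b-a$ yields $L(c^+-c^-)\le2(b^+-b^-)$.

If $b^+=b^-$, then $a$ and $c$ are constant on $\Omega$. With $k=a^+/U$ the claim gives $z\equiv0$. Hence $w=Ue^{ky}$, and $k=c^+/\kappa$ by \eqref{zbdry}.
\end{proof}

For Lemma \ref{lem.solid} we need stationary barriers which are valid for a whole interval of speeds. Let
\[
B(r)=\int_0^r4\min\{\eta_+,T_M\}^3\,d\eta.
\]
Then $B(r)=r^4$ on $[0,T_M]$, and $B'$ is Lipschitz with $0\le B'\le4T_M^3$.

\begin{lemma}\label{lem.profile}
Assume \eqref{cond}. Let $h:\R\to\R$ have Lipschitz constant at most $N$, with $h(0)=0$. Then there is $f\in C^2([0,\infty))$, bounded together with its derivatives, such that
\begin{gather}
f''=h(f')+B(f)-\E B(f),\qquad f(0)=T_M,\qquad\int_0^\infty|f'|\,dy\le\frac L{56},\label{profile}\\
-f'(0)=\int_0^\infty\big(G\,B(f)+h(f')\big)\,dy.\label{slope}
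\end{gather}
\end{lemma}
\begin{proof}
We work in $\mathcal H=L^2(\R_+,e^{\alpha y}dy)$ with the operators
\[
\J g(y)=\int_0^\infty J(y-\eta)g(\eta)\,d\eta,\qquad\mathcal Vg(y)=\int_y^\infty g(\eta)\,d\eta.
\]
Under the isometry $g\mapsto e^{\alpha y/2}g$ onto $L^2(\R_+)$ they become truncated convolutions with the kernels $J(z)e^{\alpha z/2}$ and $\one_{\{z<0\}}e^{\alpha z/2}$. By Plancherel's theorem and \eqref{symbol},
\[
\langle\J g,g\rangle_{\mathcal H}\ge0,\qquad\|\J\|\le\frac1{2\alpha^2},\qquad\|\mathcal V\|\le\frac2\alpha.
\]
Let $m$ be a function with $0\le m\le4T_M^3$. By the Lax--Milgram lemma, $1+\sqrt m\J\sqrt m$ has an inverse of norm at most $1$. Hence $1+\J m$ is invertible, with
\[
(1+\J m)^{-1}=1-\J\sqrt m\,\big(1+\sqrt m\J\sqrt m\big)^{-1}\sqrt m,\qquad\|(1+\J m)^{-1}\|\le1+2\gamma.
\]
By \eqref{cond}, $(1+2\gamma)\frac{2N}\alpha=14\sqrt\gamma(1+2\gamma)\frac{T_M}L\le\frac12$. Banach's theorem therefore gives a unique solution $g_m\in\mathcal H$ of
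\begin{equation}\label{gm}
g+\J(mg)=-T_M^4J-\mathcal Vh(g),
\end{equation}
and $\|g_m\|_{\mathcal H}\le2(1+2\gamma)T_M^4\|J\|_{\mathcal H}$. From \eqref{GJ} we have $\|J\|_{\mathcal H}\le\frac14\alpha^{-3/2}$. Using \eqref{cond} again,
\[
\|g_m\|_{L^1}\le\alpha^{-1/2}\|g_m\|_{\mathcal H}\le\tfrac12\gamma(1+2\gamma)T_M\le\frac L{56}.
\]
Subtracting two copies of \eqref{gm} shows that $\|g_m-g_{\tilde m}\|_{\mathcal H}\le C\|m-\tilde m\|_\infty$.

The map $f\mapsto T_M+\int_0^yg_{B'(f)}$ is thus continuous from $C_b([0,\infty))$ to itself. Its range is relatively compact, because the $g_m$ are bounded in $L^2$ and $\int_y^\infty|g_m|\le Ce^{-\alpha y/2}$. Schauder's theorem gives a fixed point $f$. The distributional derivative of $\one_{\R_+}B(f)$ is $T_M^4\delta_0+\one_{\R_+}B'(f)f'$, so \eqref{gm} becomes
\[
f'=-J'*\big(\one_{\R_+}B(f)\big)-\mathcal Vh(f')\qquad\text{on }\R_+.
\]
The right-hand side is bounded and continuous. By \eqref{GJ}, differentiating it gives the equation in \eqref{profile} and the boundedness of $f''$, and evaluating it at $y=0$ gives \eqref{slope}.
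\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.solid}]
We may assume that there is an entire solution with $c_1\le c\le c_2$. Then $c_2>0$ by \eqref{ballistic}. Let $\overline f$ and $\underline f$ be given by Lemma \ref{lem.profile} for
\[
\overline h(r)=\min\{c_1r,c_2r\}\qquad\text{and}\qquad\underline h(r)=\max\{c_1r,c_2r\}.
\]
If $c_1=c_2$ we take the same function $f$ for both.

Let $(T,s)$ be any such entire solution. Since $c(t)\overline f'\ge\overline h(\overline f')$, the function $v=T-\overline f$ satisfies the hypotheses of Lemma \ref{lem.max} with $d=1$, $\Lambda=0$, $m_0=4T_M^3$ and $mv=B(T)-B(\overline f)$. We choose $\mu$ with $D\mu<c_0$ and let $\tau\to-\infty$ in \eqref{max}. By \eqref{ballistic} we get $v\le0$. The same argument applies to $\underline f-T$. Therefore
\[
\underline f\le T\le\overline f\quad\text{for }y\ge0,\qquad-\overline f'(0)\le b(t)\le-\underline f'(0).
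\]
Both $\overline h(r)$ and $\underline h(r)$ differ from $c_2r$ by at most $(c_2-c_1)|r|$. Hence \eqref{slope} and \eqref{profile} give
\[
\overline f'(0)-\underline f'(0)\le\int_0^\infty G\big(B(\underline f)-B(\overline f)\big)dy+c_2\big(\underline f(+\infty)-\overline f(+\infty)\big)+\frac L{28}(c_2-c_1).
\]
The first two terms on the right are non-positive, which proves the first assertion. If $c_1=c_2$, then $T=f$ for $y\ge0$. In particular $B(f)=f^4$, and \eqref{slope} becomes \eqref{balance}.
\end{proof}

\subsection{The self-similar region}
On the scale $x\sim\sqrt t$ the interface escapes to $-\infty$ instantly. The solid it leaves behind supplies the left half of the initial datum in \eqref{outer}.

\begin{proof}[Proof of Theorem \ref{thm.conv}(ii)]
Let $\Theta(t,x)=\one_{\{x>s(t)\}}T(t,x-s(t))$. For $\ell\ge1$ put $\Theta_\ell(t,x)=\Theta(\ell^2t,\ell x)$ and $J_\ell(x)=\ell J(\ell x)$. We write $\Phi(V)=V+V^4/(3\alpha^2)$.

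\emph{Step 1: compactness.} By \eqref{ballistic}, any compact subset of $(0,\infty)\times\R$ lies in the rescaled solid for large $\ell$. There, by \eqref{GJ},
\[
\partial_t\Theta_\ell=\partial_x^2\big(\Theta_\ell+J_\ell*\Theta_\ell^4\big).
\]
Young's inequality $\Theta(x)\Theta^4(\eta)\le\frac15\Theta^5(x)+\frac45\Theta^5(\eta)$ gives $\Theta\,(E*\Theta^4-\Theta^4)\le\frac45(E*\Theta^5-\Theta^5)$. Hence, for $0\le\zeta\in C_c^\infty(\R)$, for $t$ in a compact subset of $(0,\infty)$ and for large $\ell$,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int_\R\Theta_\ell^2\zeta+\int_\R(\partial_x\Theta_\ell)^2\zeta\le\int_\R\Big(\frac12\Theta_\ell^2+\frac45J_\ell*\Theta_\ell^5\Big)\zeta''\le C(\zeta).
\end{equation}
Locally, $\Theta_\ell$ is thus bounded in $L^\infty\cap L^2_tH^1_x$ and $\partial_t\Theta_\ell$ is bounded in $L^\infty_tH^{-2}_x$. By the Aubin--Lions lemma \cite{Simon}, every sequence $\ell\to\infty$ has a subsequence along which $\Theta_\ell$ converges to some $V$ almost everywhere and in $C_{\rm loc}((0,\infty);H^{-1}_{\rm loc})$.

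\emph{Step 2: the limit solves \eqref{outer}.} For $x<s(t)$ we have $0\le E*\Theta^4\le T_M^4G(x-s(t))$, and
\[
q(t):=\int_{-\infty}^{s(t)}E*\Theta^4\,dx=\int_0^\infty G(y)T^4(t,y)\,dy.
\]
For $\varphi\in C_c^\infty([0,\infty)\times\R)$, integration by parts in the solid therefore gives
\begin{equation}\label{weak}
\frac d{dt}\int_\R\Theta\varphi=\int_\R\Big(\Theta\,(\partial_t\varphi+\partial_x^2\varphi)+\Theta^4\,J*\partial_x^2\varphi\Big)+e(t)\varphi(t,s(t))+r(t),
\end{equation}
where $e=cT_M+b-q$ and
\[
r(t)=T_M\partial_x\varphi(t,s)-\int_{-\infty}^s(E*\Theta^4)\big(\varphi(t,x)-\varphi(t,s)\big)dx,\qquad|r(t)|\le C\sup_{x\le s(t)}|\partial_x\varphi(t,x)|.
\]
By \eqref{speed}, $|e(t)|\le C(1+t^{-1/2})$. By part (i) and \eqref{balance}, $e(t)\to c_*\mathcal T(+\infty)$ as $t\to\infty$.

We apply \eqref{weak} to $\ell^{-1}\varphi(t/\ell^2,x/\ell)$ and integrate in time. By \eqref{ballistic} the last two terms vanish for $t\ge C\ell$. So $r$ contributes $O(1/\ell)$, and by dominated convergence $e$ contributes
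\[
\int_0^\infty e(\ell\tau)\,\varphi\Big(\frac\tau\ell,\frac{s(\ell\tau)}\ell\Big)d\tau\longrightarrow c_*\mathcal T(+\infty)\int_0^\infty\varphi(0,-c_*\tau)\,d\tau=\mathcal T(+\infty)\int_{-\infty}^0\varphi(0,x)\,dx.
\]
Moreover, $\Theta_\ell(0,\cdot)\to T_0(+\infty)\one_{\R_+}$ in $L^1_{\rm loc}$, and $J_\ell*\partial_x^2\varphi\to\frac1{3\alpha^2}\partial_x^2\varphi$ in $L^1$. With $V(0,\cdot)$ as in \eqref{outer} we obtain
\[
\int_0^\infty\!\!\int_\R\big(V\partial_t\varphi+\Phi(V)\partial_x^2\varphi\big)\,dx\,dt+\int_\R V(0,x)\varphi(0,x)\,dx=0.
\]

\emph{Step 3: uniqueness for \eqref{outer}.} We use Oleinik's device of integrating in time (cf.\ \cite[Chapter 5]{Vazquez}). For two solutions $V_1,V_2$ put $W=\int_0^t(\Phi(V_1)-\Phi(V_2))\,d\tau$. Then $\partial_x^2W=V_1-V_2$, so that $\partial_tW\,\partial_x^2W\ge(\partial_x^2W)^2$ and $|\partial_tW|\le C|\partial_x^2W|$. The functions $W,\partial_tW,\partial_xW,\partial_x^2W$ are bounded on bounded time intervals. Mollifying in $x$ to justify the first equality, and using \eqref{weight}, we find
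\[
\frac12\frac d{dt}\int_\R(\partial_xW)^2\varrho=-\int_\R\partial_tW\big(\varrho\,\partial_x^2W+\varrho'\,\partial_xW\big)\le C\int_\R(\partial_xW)^2\varrho.
\]
Since $W(0,\cdot)=0$, it follows that $\partial_xW=0$ and $V_1=V_2$. Hence the whole family $\Theta_\ell$ converges to $V$. As \eqref{outer} is invariant under parabolic scaling, $V(t,x)=F(x/\sqrt t)$ with $F=V(1,\cdot)$.

\emph{Step 4: convergence at a fixed time.} By Step 1, $\Theta_\ell(1,\cdot)\rightharpoonup F$ weakly in $L^2_{\rm loc}$. By \eqref{energy}, for $0<\eps<\frac12$ and large $\ell$,
\[
\int_\R\Theta_\ell^2(1,x)\zeta\,dx\le\frac1\eps\int_{1-\eps}^1\int_\R\Theta_\ell^2\zeta\,dx\,dt+C(\zeta)\eps.
\]
Letting $\ell\to\infty$ and then $\eps\to0$ gives $\limsup_{\ell\to\infty}\int\Theta_\ell^2(1,\cdot)\zeta\le\int F^2\zeta$. The convergence is therefore strong in $L^2_{\rm loc}$, and the choice $\ell=\sqrt t$ completes the proof.
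\end{proof}

\begin{remark}
Condition \eqref{cond} enters only through Lemma \ref{lem.profile}. It is not needed for the uniqueness of the traveling wave with a \emph{prescribed speed} $c>0$, which is proved in \cite{DV2} for small $T_M$. Indeed, we can apply Lemma \ref{lem.max} to the difference of two profiles in the solid, with $s=-ct$, $\Lambda=0$ and $D\mu<c$. The exponential factor in \eqref{max} is then smaller than $1$, so the profiles coincide. The Stefan condition then determines the profile in the liquid. This uniqueness therefore holds for all values of the material constants.
\end{remark}

\end{document}
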